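\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\Bid}{\mathsf{Bid}}
\newcommand{\Leq}{L^{\mathrm{eq}}}

\title{One rule for every information structure:\\ robust forecast aggregation with side information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
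We study forecast aggregation when the principal may ask experts about each other's beliefs. Frongillo, Monroe, Neyman and Waggoner introduced this framework, analyzed it for sums of independent signals, and asked what can be done beyond that model.

We give an answer for all information structures. The benchmark is the best loss that queries of order $d$ can guarantee when the experts may also hold arbitrary side information. A competing rule may know the prior and the side information, and may ask any number of real-valued queries. We construct a single prior-free rule that comes within $\epsilon$ of this benchmark on every information structure. For $n$ experts, it reads $\tilde O(nd^2/\epsilon^3)$ bits and has order $\tilde O(d^2/\epsilon^2)$. As $d$ grows, it is optimal among all finite mechanisms under worst-case equilibrium selection, and its guarantee converges to the loss of the worst Aumann agreement. For every event determined by the signals, we then characterize the order of reasoning needed under arbitrary correlation, up to a polynomial. Finally, we show that informational substitutes do not make additional queries useful: under projective substitutes, the optimal error remains $1-\Theta(1/n)$ with unlimited queries.
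\end{abstract}

\section{Introduction}\label{sec:intro}

A principal who consults several experts rarely knows how their information overlaps. Robust aggregation \cite{ABS18,NR22} seeks rules that are accurate without this knowledge. If the $n$ experts report only their forecasts, little is possible. Even when signals are substitutes, the principal can secure only a $\Theta(1/n)$ fraction of the value of the pooled information \cite{NR22,Ney24}.

Frongillo, Monroe, Neyman and Waggoner \cite{FMNW25} showed that richer questions can change this picture. In their \emph{DAG-elicitable} rules, each answer is scored against the outcome and against other answers, with no cycles. The length of the longest chain of scoring is the rule's \emph{order}. When the target is a sum of independent signals, they showed that $n$ queries aggregate perfectly and that order $\sqrt n$ is the threshold for linear rules. Their main open problem is to move beyond this \emph{partial information model}, and they propose informational substitutes as the next assumption to try.

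We will see that substitutes do not suffice. Instead of searching for another assumption, we look for one rule that does as well as possible on every information structure. This goal needs some care, because a rule tailored to one structure can succeed for fragile reasons.

\begin{example}\label{ex:xor}
Two experts see independent bits $x_1,x_2$, each equal to $1$ with probability $2/3$, and $Y=x_1\oplus x_2$. Expert $i$ forecasts $1/3$ or $2/3$ according to her bit. So $Y=1$ exactly when the forecasts differ, and aggregation is perfect.

Now suppose both experts also see a coin that lands heads with probability $2^{-x_1-x_2}$. Heads has probability $4/9$, and given heads the bits are uniform. On that event both experts forecast $1/2$, both know that the other does, and so on. No query of any order reveals anything about $Y$ there. Giving the experts more information has made aggregation impossible.

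If instead $Y=x_1\vee x_2$, the rule ``output $1$ if some expert forecasts $1$'' is correct no matter how the bits are correlated and no matter what else the experts see.
\end{example}

A principal can seldom rule out that experts know more than her model says. We therefore ask for guarantees of the second kind, which survive side information. This is the standard robustness requirement in mechanism design \cite{BM16,BD24}.
\begin{quote}
\textbf{Central question:} \emph{Given an arbitrary information structure, what can queries of order $d$ guarantee in the presence of side information, and can one small prior-free rule achieve it?}
\end{quote}

\subsection{Results}

Let $\OPT_d(\D)$ be the worst case, over all ways of adding side information to a structure $\D$, of the squared loss of the best order-$d$ rule. That rule is chosen with full knowledge of the resulting structure and may ask any number of queries. Our main result, in \S~\ref{sec:optimal}, is that one fixed rule competes with all such rules.

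\begin{theorem*}[Informal]
For all $n,d,\epsilon$, there is a prior-free DAG-elicitable rule of order $\tilde O(d^2/\epsilon^2)$ that reads $\tilde O(d^2/\epsilon^3)$ bits from each expert and has loss at most $\OPT_d(\D)+\epsilon$ on every information structure $\D$.
\end{theorem*}

Here $\tilde O$ hides logarithmic factors in $n$, $d$ and $1/\epsilon$. Thus the same rule is minimax optimal for every class of structures closed under side information, at a quadratic cost in order. Allowing for side information is necessary: otherwise, competing even with order $1$ takes $\Omega(2^n)$ bits (\S~\ref{sec:need}). The proof also identifies the benchmark, up to the same change in order, with the value of a linear program.

The restriction to DAG-elicitable rules turns out to cost nothing in the limit.

\begin{theorem*}[Informal]
With suitable payments, the guarantee holds in every Bayes--Nash equilibrium. As $d\to\infty$ it converges to the loss of the worst forecast on which the experts could agree. No finite mechanism guarantees a smaller loss in all equilibria.
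\end{theorem*}

In \S~\ref{sec:which} we ask when the benchmark is small. Suppose the event is a function $F$ of the signals. We define a quantity $\sep(F)$ that measures how much cancellation and how large a range of weights are needed to write $F$ as the sign of an additive function.

\begin{theorem*}[Informal]
If $\sep(F)=r$, the order needed to aggregate $F$ under arbitrary correlation and side information lies between $\tilde\Omega(r)$ and $\tilde O(r^4)$. If $\sep(F)=\infty$, no order suffices.
\end{theorem*}

For instance, majority needs order $\Omega(n/\log n)$, and comparing two experts' numbers needs order exponential in their bit length. We also obtain guarantees for the partial information model with arbitrarily correlated signals. Last, we settle the proposal of \cite{FMNW25} in the negative.

\begin{theorem*}[Informal]
There is a structure satisfying projective substitutes on which every DAG-elicitable rule captures at most a $4/n$ fraction of the value of the pooled information.
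\end{theorem*}

\subsection{Related work}

The closest work is \cite{FMNW25}, whose framework we adopt. Second-order reports are studied for robust aggregation in \cite{PCK24,Kon24}. Chen, Mueller-Frank and Pai \cite{CMP21} recover the pooled posterior from belief hierarchies under identification assumptions. Example~\ref{ex:xor} shows how side information can destroy identification.

Another line of work asks when agreement \cite{Aum76,Aar05} implies accuracy. Positive results assume substitutes or conditional independence \cite{FNW23,KS23}, or compare with linear and additive predictors \cite{CGG+25,KRR26,BHH+26}. Our comparison class is all elicitable rules of a given order. Bedaywi et al.\ \cite{BEHR26} compete with all short protocols, but their agents have common interests and the protocol is computed from the known prior. Parity is easy in that setting. For markets, Feigenbaum et al.\ \cite{FFPS05} showed that a Boolean security is aggregated under every prior exactly when it is a threshold function, and Ostrovsky \cite{Ost12} proved that separable securities are aggregated by strategic traders. Theorem~\ref{thm:sep} is a quantitative counterpart of these criteria for the order of reasoning.

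We borrow several ideas. The model of side information is from Bergemann and Morris \cite{BM16}, and the max-min criterion of \S~\ref{sec:mech} is the one studied by Brooks and Du \cite{BD24}. Our hard instances use the levels of Rubinstein's email game \cite{Rub89}, and one uses an infection argument as in \cite{MRS95}. The rule builds on AdaBoost \cite{FS97}, conditions on its own forecast as in multicalibration \cite{HKRR18}, and raises bids multiplicatively as in parallel algorithms for positive linear programs \cite{LN93,You01}. Extracting a hard instance from a stalled boosting process goes back to Impagliazzo \cite{Imp95}. Those tools yield approximate agreement. The new step is to obtain agreement that is \emph{exact} through $d$ orders of belief, which is what a comparison with arbitrary queries requires.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem setting}

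An \emph{information structure} $\D$ is a finitely supported distribution of an outcome $Y\in\{0,1\}$ and signals $S=(S_1,\dots,S_n)$. Expert $i$ knows $\D$ and sees $S_i$. We write $\xi=2Y-1$. Real-valued outcomes are treated in \S~\ref{sec:ext}.

The loss of a forecast $A$ is $L_\D(A)=\E[(A-Y)^2]$, and the pooled forecast is $A^*=\E[Y\mid S]$. The \emph{error} of \cite{FMNW25,NR22} is the normalized loss $(L_\D(A)-L_\D(A^*))/(L_\D(\E Y)-L_\D(A^*))$.

\subsection{DAG-elicitable queries}

We recall the framework of \cite{FMNW25}. A \emph{query} $Q$ to expert $i$ is a real function of $S_i$ and $\D$. A finite set of queries is \emph{DAG-elicitable} if it can be arranged in a directed acyclic graph with unique sink $Y$ so that the following holds. Each query $Q$ has a payment, depending on the report, on $Y$, and on the answers to the out-neighbors of $Q$, whose expectation given $S_i$ is uniquely maximized by reporting $Q$. The \emph{order} of $Q$ is the length of a longest path from $Q$ to $Y$.

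A \emph{rule} consists of such a set and a function from the answers to a forecast, and may be randomized in advance. It has order at most $d$ if all its queries do. All queries are answered at once, so no expert sees another's answers. The quadratic score elicits $\E[\psi\mid S_i]$ for any function $\psi$ of $Y$ and of lower-order answers. Our rule uses only queries of this type.

This definition treats incentives one query at a time. An expert could still distort one answer to influence her payment for another. We deal with this in \S~\ref{sec:mech}.

\subsection{Side information}

\begin{definition}
A structure $\D'$ is an \emph{expansion} of $\D$, written $\D'\succeq\D$, if its signals have the form $S_i'=(S_i,E_i)$ and the marginal law of $(Y,S)$ is $\D$. We define
\[
\OPT_d(\D)=\sup_{\D'\succeq\D}\ \inf_{R}\ L_{\D'}(R),
\]
where $R$ ranges over all DAG-elicitable rules of order at most $d$, and $L_{\D'}(R)$ is the loss of its output.
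\end{definition}

The side signals $E_i$ may be correlated arbitrarily with each other, with $S$, and with $Y$. Since the infimum is inside the supremum, $R$ may depend on $\D'$.

\section{Optimal aggregation}\label{sec:optimal}

We first describe the obstacle that side information can create. We then give a rule that succeeds unless this obstacle is present.

\subsection{Layered agreements}

An \emph{agreement} is a finitely supported random variable $P\in[0,1]$, jointly distributed with $(Y,S)$, such that $\E[Y\mid S_i,P]=P$ for every $i$. If $P$ is announced, every expert adopts it as her forecast. We need a version in which this is known only up to some order.

\begin{definition}
A \emph{layered agreement} for $\D$ consists of finitely supported random variables $P\in[0,1]$ and $\tau_1,\dots,\tau_n\in\mathbb{Z}_{\ge0}$, jointly distributed with $(Y,S)$, such that for all $i,j$,
\[
|\tau_i-\tau_j|\le1,\qquad\text{and}\qquad \E[Y\mid S_i,P,\tau_i]=P\ \text{ whenever }\tau_i\ge1 .
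\]
Let $V_d(\D)$ be the supremum of $\E[(Y-P)^2\,\one\{\tau_1>d\}]$ over layered agreements. Let $V_\infty(\D)$ be the supremum of $L_\D(P)$ over agreements.
\end{definition}

The objective and the constraints are linear in the joint law, so $V_d$ is the value of a linear program. By the tower property, a layered agreement for an expansion of $\D$ is also one for $\D$. Hence
\begin{equation}\label{eq:mono}
V_d(\D')\le V_d(\D)\qquad\text{whenever }\D'\succeq\D .
\end{equation}

\begin{lemma}\label{lem:lower}
Fix a layered agreement, and consider the expansion $S_i'=(S_i,P,\tau_i)$. On the event $\{\tau_1>d\}$, every DAG-elicitable query of order at most $d$ is a function of $P$. Consequently $V_d(\D)\le\OPT_d(\D)$.
\end{lemma}

\begin{proof}
We show by induction on $t$ that a query $Q$ of order $t$ to expert $i$ is a function of $P$ on $\{\tau_i\ge t\}$. On this event, expert $i$ knows that every $\tau_j\ge t-1$. So by the inductive hypothesis she knows that all queries scored against by $Q$ have answers given by fixed functions of $P$. She also assigns probability $P$ to $Y=1$. Her expected payment therefore depends only on her report and $P$, and its unique maximizer depends only on $P$.

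On $\{\tau_1>d\}$ every $\tau_i\ge d$, so the output of a deterministic order-$d$ rule is some $f(P)$. Since $\E[Y\mid P,\tau_1>d]=P$, its loss is at least $\E[(Y-P)^2\one\{\tau_1>d\}]$. For a randomized rule, condition on its randomness.
\end{proof}

We will build layered agreements from nested weights.

\begin{lemma}\label{lem:weights}
Let $P$ be a function of $S$. For $i\in[n]$ and $s\in[d+1]$, let $c_{i,s}\in[0,1]$ be functions of $(Y,S)$ such that
\[
c_{i,s+1}\le c_{j,s}\ \ (i,j\in[n],\ s\le d),\qquad \E[c_{i,s}(Y-P)\mid S_i,P]=0\ \ (i\in[n],\ s\le d+1).
\]
Then there is a layered agreement $(P,\tau)$ with $\Pr[\tau_1>d\mid Y,S]=c_{1,d+1}$.
\end{lemma}

\begin{proof}
Draw $U$ uniformly from $[0,1)$, independently of $(Y,S)$, and let $\tau_i=|\{s:U<c_{i,s}\}|$. Then $\tau_i\ge s$ exactly when $U<c_{i,s}$. So $\tau_i\ge s+1$ implies $\tau_j\ge s$. With $c_{i,d+2}=0$, for every $s\in[d+1]$ we have
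\[
\E[(Y-P)\one\{\tau_i=s\}\mid S_i,P]=\E[(c_{i,s}-c_{i,s+1})(Y-P)\mid S_i,P]=0. \qedhere
\]
\end{proof}

\subsection{A universal rule}

\begin{theorem}\label{thm:main}
For all $n,d\ge1$ and $\epsilon\in(0,1)$, there is a deterministic DAG-elicitable rule, not depending on the information structure, with the following properties. It has order $N=O(d^2\epsilon^{-2}\log(2nd/\epsilon))$. It asks each expert $O(N\epsilon^{-1}\log(2/\epsilon))$ expectation queries and uses one bit of each answer. For every $\D$, its output $A$ satisfies
\[
\sup_{\D'\succeq\D}L_{\D'}(A)\ \le\ V_d(\D)+\epsilon\ \le\ \OPT_d(\D)+\epsilon .
\]
\end{theorem}

In particular, $V_d\le\OPT_d$ and $\OPT_N\le V_d+\epsilon$, so the linear program describes the power of order-$d$ reasoning up to a quadratic change in $d$. If a class $\C$ is closed under expansion, the theorem gives
\[
\sup_{\D\in\C}L_\D(A)\le\sup_{\D\in\C}\inf_R L_\D(R)+\epsilon,
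\]
where $R$ ranges over rules of order $d$.

The difficulty is that approximate agreement gives no lower bound. An arbitrarily small imbalance in an expert's belief can reveal her entire signal to a competing rule. One can cancel the imbalance by removing some probability mass. But this unbalances other experts, whose repairs unbalance yet others, and the mass removed can grow exponentially with the order. Our rule carries out the repairs itself, in such a way that every expensive repair also improves its forecast. The forecast cannot improve forever, so most rounds of repair are cheap.

\paragraph{Parameters.} Set
\[
\eta=\frac{\epsilon}{24},\quad T=2d+2,\quad K=\Big\lceil \frac{T}{\eta^2}\Big\rceil,\quad \delta=\frac{\eta}{T},\quad J=\Big\lceil\log_2\frac n\delta\Big\rceil,\quad \Lambda=\eta\Big\lceil\frac{\ln(1/\eta)}{\eta}\Big\rceil .
\]
Let $\cZ=\eta\mathbb{Z}\cap[-\Lambda,\Lambda]$ and $\theta=1/(4n|\cZ|KT)$. The rule has $K$ epochs, each epoch has $T$ steps, and each step has $J$ rounds. The $N=KTJ$ rounds only describe the layers of the DAG, since all answers are submitted together.

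\paragraph{Bets.} In each round there is a \emph{state} $Z\in\cZ$, which is a function of the bits from earlier rounds, and a \emph{bet} $\psi$, which is a function of those bits and $Y$. To \emph{offer} $\psi$, we ask every expert $i$, for every $z\in\cZ$, the query
\[
Q_{i,z}=\E[\psi\,\one\{Z=z\}\mid S_i],
\]
and record the bit $\alpha_{i,z}=\one\{Q_{i,z}>-\theta\}$. We say that expert $i$ \emph{accepts} if $\alpha_{i,Z}=1$. The analysis uses only that each bit is a function of $S_i$ and that
\begin{equation}\label{eq:valid}
\alpha_{i,z}=0\ \Rightarrow\ Q_{i,z}\le0,\qquad\qquad \alpha_{i,z}=1\ \Rightarrow\ Q_{i,z}\ge-2\theta .
\end{equation}
So the rule also tolerates an error of $\theta$ in every answer.

\paragraph{Bidding.} The procedure $\Bid(w,\sigma)$ takes a sign $\sigma$ and a weight $w\ge0$ that is a function of $Y$ and earlier bits. The state $Z$ stays fixed throughout. Write
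\[
w^+=w\,\one\{\xi=\sigma\},\qquad w^-=w\,\one\{\xi=-\sigma\}.
\]
Each expert starts with the bid $u_{i,0}=\delta/n$, and we write $B_j=\sum_i u_{i,j}$. In round $j=0,\dots,J-1$, offer the bet
\[
\psi_j=w^+(1-B_j)_+-w^- .
\]
Set $u_{i,j+1}=2u_{i,j}$ if expert $i$ accepts, and $u_{i,j+1}=u_{i,j}$ otherwise. Return
\[
h=\sum_{j=0}^{J-1}\one\{B_j<1\}(B_{j+1}-B_j).
\]
Thus $\delta+h$ is the total bid, stopped when it first reaches $1$, and $(1-\delta-h)_+=(1-B_J)_+$.

\paragraph{Epochs.} The rule keeps a score, starting from $G^{(1)}=0$. Epoch $k$ begins with $G=G^{(k)}$ and proceeds as follows.
\begin{enumerate}
\item Let the state $Z$ be a point of $\cZ$ nearest to $G$, and let $P^{(k)}=1/(1+e^{-2Z})$.
\item Set $G_0=G$ and $a_0=\one\{|G|\le\Lambda\}$. Throughout, write $w_t=a_te^{-\xi G_t}$.
\item For $t=1,\dots,T$, let $\sigma_t=(-1)^t$ and $h_t=\Bid(w_{t-1},\sigma_t)$, and set
\[
G_t=G_{t-1}+\sigma_t\ln(1+h_t/6),\qquad a_t=a_{t-1}(1-\delta-h_t)_+ .
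\]
\item Set $G^{(k+1)}=G+\sum_{t=1}^T a_{t-1}(G_t-G_{t-1})$.
\end{enumerate}
The output is $A=\frac1K\sum_{k=1}^K P^{(k)}$. The rule has order at most $N$ and asks each expert $N|\cZ|$ queries, as claimed.

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\D$ and bits satisfying \eqref{eq:valid}. The first lemma says that bidding removes every expert's imbalance in direction $\sigma$, and that the amount removed is predictive of $Y$.

\begin{lemma}\label{lem:bid}
Let $h=\Bid(w,\sigma)$, $\kappa=(1-\delta-h)_+$ and $\zeta=1/(KT)$. Then
\begin{enumerate}
\item[(a)] $\E[w^+\kappa-w^-\mid S_i,Z]\le0$ for every $i$;
\item[(b)] $\E[(w^+-w^-)h]\ge\frac13\E[w^+h^2]-\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix values of $S_i$ and $Z$. They determine the rounds in which expert $i$ accepts. If she declines in some round $j$, then $\E[\psi_j\mid S_i,Z]\le0$ by \eqref{eq:valid}, and the claim follows from $\kappa\le(1-B_j)_+$. If she always accepts, then $B_J\ge u_{i,J}\ge1$, so $\kappa=0$.

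(b) Let $\Delta_{i,j}(S_i,z)\ge0$ be the increase in expert $i$'s bid in round $j$ when the state is $z$. It vanishes unless $\alpha_{i,z}=1$ in that round, so
\[
\E[\Delta_{i,j}(S_i,Z)\psi_j]=\sum_{z}\E[\Delta_{i,j}(S_i,z)Q_{i,z}]\ge-2\theta\sum_z\E[\Delta_{i,j}(S_i,z)] .
\]
For each $i$ and $z$, the increases sum to at most $2^J\delta/n\le2$. Writing $\Delta_j=B_{j+1}-B_j$ and summing over $i$ and $j$ gives $\sum_j\E[\Delta_j\psi_j]\ge-4\theta n|\cZ|=-\zeta$.

Let $I_j=\one\{B_j<1\}$. Pointwise, $\psi_j\le I_j(w^+-w^--w^+B_j)$. Hence
\[
\E[(w^+-w^-)h]\ge\E\Big[w^+\sum_jI_jB_j\Delta_j\Big]-\zeta .
\]
Bids at most double, so $\Delta_j\le B_j$ and $B_{j+1}^2-B_j^2\le3B_j\Delta_j$. Telescoping gives $3\sum_jI_jB_j\Delta_j\ge(\delta+h)^2-\delta^2\ge h^2$.
\end{proof}

Now fix an epoch. In step $t$, let $w_{t-1}^\pm$ refer to the sign $\sigma_t$, and put
\[
\kappa_t=(1-\delta-h_t)_+,\qquad\lambda_t=1+h_t/6,\qquad\gamma_t=\E[w_{t-1}^+h_t^2],\qquad v_t=w_{t-1}^+\kappa_t+w_{t-1}^- .
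\]
The update gives $w_t=w_{t-1}^+\kappa_t/\lambda_t+w_{t-1}^-\kappa_t\lambda_t$. Since $\kappa_t\lambda_t\le1\le\lambda_t$, we have pointwise
\begin{equation}\label{eq:nested}
w_t\le v_t\le w_{t-1}.
\end{equation}
Our potential is the exponential loss $\Phi(G)=\E[e^{-\xi G}]$. The next lemma ties the weight lost in an epoch to the drop in potential.

\begin{lemma}\label{lem:epoch}
An epoch that starts with score $G$ and ends with score $G'$ satisfies
\begin{enumerate}
\item[(a)] $\Phi(G')\le\Phi(G)-\frac1{36}\sum_t\gamma_t+\frac1{6K}$;
\item[(b)] $\E[w_0-w_T]\le\eta\,\Phi(G)+\frac1K+\frac{13}6\sqrt{\Phi(G)}\sum_t\sqrt{\gamma_t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We can write $G'=(1-a_0)G_0+\sum_{t=1}^{T-1}(a_{t-1}-a_t)G_t+a_{T-1}G_T$, which is a convex combination. By convexity,
\[
e^{-\xi G'}\le e^{-\xi G}-\sum_{t=1}^Ta_{t-1}\big(e^{-\xi G_{t-1}}-e^{-\xi G_t}\big).
\]
The $t$-th summand equals $w_{t-1}^+(1-1/\lambda_t)-w_{t-1}^-(\lambda_t-1)$. We have $1-1/(1+x)\ge x-x^2$ for $x\ge0$. So by Lemma~\ref{lem:bid}(b), the expectation of the summand is at least
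\[
\tfrac16\E[(w_{t-1}^+-w_{t-1}^-)h_t]-\tfrac1{36}\gamma_t\ \ge\ \tfrac1{36}\gamma_t-\tfrac16\zeta .
\]
Sum over $t$ and use $T\zeta=1/K$.

(b) We have $1-\kappa_t/\lambda_t\le\delta+\frac76h_t$ and $1-\kappa_t\lambda_t\le\delta+h_t$. Lemma~\ref{lem:bid}(b) also gives $\E[w_{t-1}^-h_t]\le\E[w_{t-1}^+h_t]+\zeta$. Therefore
\[
\E[w_{t-1}-w_t]\le\delta\,\E[w_{t-1}]+\zeta+\tfrac{13}6\E[w_{t-1}^+h_t].
\]
By \eqref{eq:nested}, $\E[w_{t-1}]\le\E[w_0]\le\Phi(G)$. By Cauchy--Schwarz, $\E[w_{t-1}^+h_t]\le\sqrt{\Phi(G)\gamma_t}$. Sum over $t$ and use $T\delta=\eta$.
\end{proof}

It remains to turn the surviving weight into a layered agreement.

\begin{proposition}\label{prop:key}
There are layered agreements $(P^{(k)},\tau^{(k)})$ for $\D$, one for each epoch, such that
\[
\frac1K\sum_{k=1}^K\E\big[\,|Y-P^{(k)}|\ \one\{\tau_1^{(k)}\le d\}\big]\le\frac\epsilon2 .
\]
\end{proposition}

\begin{proof}
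The potential starts at $1$ and is nonnegative. By Lemma~\ref{lem:epoch}(a), it never exceeds $7/6$, and the $KT$ numbers $\gamma_t$ from all epochs sum to at most $42$. By Cauchy--Schwarz their square roots sum to at most $\sqrt{42KT}$. So by Lemma~\ref{lem:epoch}(b), the average of $\E[w_0-w_T]$ over the epochs is at most
\begin{equation}\label{eq:lost}
\tfrac76\eta+\tfrac1K+\tfrac{13}6\sqrt{\tfrac76}\sqrt{42T/K}\ \le\ 18\eta .
\end{equation}

Fix an epoch and write $P=P^{(k)}$. Lemma~\ref{lem:bid}(a) says that $\sigma_t\E[\xi v_t\mid S_i,Z]\le0$ for all $i$ and $t$, and the signs $\sigma_t$ alternate. Hence for each $i$ and each $s\in[d+1]$, some convex combination $\bar c_{i,s}$ of $v_{2s-1}$ and $v_{2s}$, with coefficients depending only on $(S_i,Z)$, satisfies
\[
\E[\xi\,\bar c_{i,s}\mid S_i,Z]=0 .
\]
By \eqref{eq:nested}, $\bar c_{i,s+1}\le v_{2s}\le\bar c_{j,s}$ for all $i,j$, and $w_T\le\bar c_{i,s}\le w_0$.

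Let $c_{i,s}=e^{\xi Z-\eta}\,\bar c_{i,s}$. Where $a_0=1$ we have $|G-Z|\le\eta$, and elsewhere $w_0=0$. So $c_{i,s}\in[0,1]$. The definition of $P$ gives
\begin{equation}\label{eq:tilt}
Y-P=\frac{\xi\,e^{-\xi Z}}{2\cosh Z}.
\end{equation}
Since $P$ and $Z$ determine each other, it follows that $\E[c_{i,s}(Y-P)\mid S_i,P]=0$. Lemma~\ref{lem:weights} now gives a layered agreement with $\Pr[\tau_1>d\mid Y,S]=c_{1,d+1}\ge e^{\xi Z-\eta}w_T$.

We bound $|Y-P|(1-c_{1,d+1})$ pointwise. Where $a_0=1$, \eqref{eq:tilt} shows that it is at most
\[
\tfrac12\big(e^{-\xi Z}-e^{-\eta}w_T\big)\le\tfrac12\big(e^{\eta}w_0-e^{-\eta}w_T\big)\le w_0\sinh\eta+\tfrac12(w_0-w_T).
\]
Where $a_0=0$, we have $|G|>\Lambda$ and $Z=\Lambda\operatorname{sign}G$. If $\xi G>0$, then $|Y-P|\le e^{-2\Lambda}\le\eta^2$. If $\xi G<0$, then $|Y-P|\le1\le\eta\,e^{-\xi G}$. Take expectations, average over the epochs, and apply \eqref{eq:lost}. The result is at most
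\[
\tfrac76\sinh\eta+9\eta+\eta^2+\tfrac76\eta\ \le\ 12\eta\ =\ \epsilon/2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split the loss of $P^{(k)}$ according to whether $\tau_1^{(k)}>d$. By convexity and Proposition~\ref{prop:key},
\[
L_\D(A)\le\frac1K\sum_kL_\D(P^{(k)})\le V_d(\D)+\epsilon/2 .
\]
This holds for every structure. Apply it to $\D'\succeq\D$, and use \eqref{eq:mono} and Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Optimality among all mechanisms}\label{sec:mech}

A \emph{finite mechanism} $M$ gives each expert a finite set of actions. It specifies payments as functions of the action profile and $Y$, and a forecast as a function of the action profile. Cyclic scoring is allowed, as in peer prediction, and finite markets are covered through their strategic form. Let $\Leq_\D(M)$ be the supremum of the loss over all mixed Bayes--Nash equilibria.

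\begin{theorem}\label{thm:mech}
For all $n,d,\epsilon$, there is a finite mechanism $M_{d,\epsilon}$, in which each expert submits $\tilde O(d^2/\epsilon^3)$ bits, such that $\Leq_{\D'}(M_{d,\epsilon})\le V_d(\D)+\epsilon$ for all $\D$ and all $\D'\succeq\D$. Moreover, for every $\D$,
\[
\inf_M\sup_{\D'\succeq\D}\Leq_{\D'}(M)=\sup_{\D'\succeq\D}\inf_M\Leq_{\D'}(M)=\lim_{d\to\infty}\OPT_d(\D)=\lim_{d\to\infty}V_d(\D)=V_\infty(\D).
\]
\end{theorem}

So one sequence of mechanisms, designed without any knowledge of the prior, approaches the optimal guarantee for every $\D$. The proof is in Appendix~\ref{app:optimal}. The mechanism lets experts take or refuse the bets directly, with stakes that shrink geometrically from round to round, as in Abreu and Matsushima \cite{AM92}. The slack in \eqref{eq:valid} absorbs any incentive to manipulate later bets.

\subsection{Other losses and real-valued outcomes}\label{sec:ext}

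The same answers serve every decision problem. The proof of the following is also in Appendix~\ref{app:optimal}.

\begin{proposition}\label{prop:decision}
Fix a finite set of decisions and a loss $\ell(b,y)\in[0,1]$. Choose an epoch $k$ uniformly at random and best respond to $P^{(k)}$. On every $\D$, the expected loss is at most $\epsilon$ more than $\OPT_d(\D)$, with $\OPT_d$ defined using $\ell$ in place of squared loss.
\end{proposition}

Now suppose $Y\in[0,1]$. Let $\tilde Y$ be a Bernoulli variable with mean $Y$, and let $\tilde\D$ be the law of $(\tilde Y,S)$. Replace each bet, viewed as a function $\psi(\tilde y)$ of the outcome, by $Y\psi(1)+(1-Y)\psi(0)$. The answers are then exactly those on $\tilde\D$. For every forecast that is a function of $S$, the losses on $\tilde\D$ and $\D$ differ by the same constant $\E[Y(1-Y)]$. Hence
\[
L_\D(A)-L_\D(A^*)\le V_d(\tilde\D)-L_{\tilde\D}(A^*)+\epsilon .
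\]
For real outcomes, then, our rule competes with all rules that tolerate both side information and mean-zero noise in the outcome.

\section{What can be aggregated}\label{sec:which}

By Theorem~\ref{thm:main}, an upper bound on $V_d$ is a guarantee for the universal rule. By Lemma~\ref{lem:lower}, a lower bound on $V_d$ applies to every rule. We now use both directions.

\subsection{Correlated partial information}

\begin{lemma}\label{lem:average}
For every layered agreement, every $i$, and every function $g=g(S_i,P)$,
\[
\sum_{t=1}^d\big|\E[(Y-P)\,g\,\one\{\tau_1\ge t\}]\big|\le\E|g| .
\]
\end{lemma}

\begin{proof}
For $t\ge1$ we have $\E[(Y-P)g\,\one\{\tau_i\ge t\}]=0$. The indicators $\one\{\tau_1\ge t\}$ and $\one\{\tau_i\ge t\}$ differ for at most one value of $t$, and $|Y-P|\le1$.
\end{proof}

\begin{proposition}\label{prop:additive}
For every $\D$ and all functions $g_i=g_i(S_i)$,
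\[
V_d(\D)\le L_\D\Big(\sum_ig_i\Big)+\frac2d\sum_i\E|g_i| .
\]
\end{proposition}

\begin{proof}
Let $g=\sum_ig_i$, so that $(Y-P)^2\le(Y-g)^2+2(Y-P)(g-P)$. Multiply by $\one\{\tau_1\ge t\}$, take expectations, and average over $t\in[d]$. The left side is at least $\E[(Y-P)^2\one\{\tau_1>d\}]$. On the right, $\E[(Y-P)P\,\one\{\tau_1\ge t\}]=0$, and Lemma~\ref{lem:average} bounds the term of each $g_i$.
\end{proof}

In the partial information model, $Y=\sum_IX_I$, where $X_I$ is seen by the experts in the nonempty set $I\subseteq[n]$. Suppose $Y\in[0,1]$ and let the $X_I$ have \emph{any} joint law. Assign each $X_I$ to one expert who sees it. Proposition~\ref{prop:additive} and \S~\ref{sec:ext} give $L_\D(A)\le\frac2d\sum_I\E|X_I|+\epsilon$. Comparisons with additive predictors are known for interactive protocols \cite{CGG+25,KRR26}. Here one follows as a special case of Theorem~\ref{thm:main}.

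\subsection{Arbitrary events}

Let $X\subseteq X_1\times\dots\times X_n$ be finite and let $F:X\to\{-1,1\}$. Let $\C(F)$ be the class of structures in which each $S_i$ determines some $x_i\in X_i$, the profile $x$ lies in $X$, and $\xi=F(x)$. The prior is otherwise arbitrary, and $\C(F)$ is closed under expansion.

\begin{definition}
For a positive integer $r$, an \emph{$r$-certificate} for $F$ is a list of functions $g_i:X_i\to\mathbb{R}$ such that for all $x\in X$,
\[
F(x)\sum_ig_i(x_i)\ \ge\ 1+\frac1r\sum_i|g_i(x_i)|,\qquad\qquad\sum_i|g_i(x_i)|\le2^r .
\]
Let $\sep(F)$ be the least $r$ for which one exists, or $\infty$ if there is none.
\end{definition}

By rescaling, $\sep(F)$ is finite exactly when $F$ is the sign of an additive function that does not vanish on $X$. Note that the weights may be exponentially large in $r$, so $\sep(F)$ can be far smaller than the inverse margin.

\begin{theorem}\label{thm:sep}
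\begin{enumerate}
\item[(a)] If $F$ has an $r$-certificate, then $V_d(\D)\le2^re^{-d/r}$ for all $\D\in\C(F)$. Hence the universal rule achieves loss $2\epsilon$ on all of $\C(F)$ with order $\tilde O(r^4/\epsilon^2)$.
\item[(b)] If $F$ has no $r$-certificate and $12(d+1)\log_2(2nr)\le r-1$, then on some $\D\in\C(F)$ every DAG-elicitable rule of order $d$ has loss at least $1/16$.
\end{enumerate}
\end{theorem}

We prove (a) here and leave (b) to Appendix~\ref{app:which}.

\begin{proof}[Proof of (a)]
Fix a layered agreement. Let $\underline\tau=\min_i\tau_i$ and $\Gamma=\sum_i|g_i(x_i)|$, so that $1\le\Gamma\le2^r$. For $t\ge0$ define $\Psi_t=\E[\,|Y-P|\,\Gamma\,\one\{\underline\tau\ge t\}]$. Since $Y-P=F(x)|Y-P|$, the certificate gives
\[
\frac{\Psi_t}r\le\sum_i\E[(Y-P)g_i\one\{\underline\tau\ge t\}]=\sum_i\E\big[(Y-P)g_i\big(\one\{\underline\tau\ge t\}-\one\{\tau_i\ge t+1\}\big)\big].
\]
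The difference of indicators lies between $0$ and $\one\{\underline\tau=t\}$. So the right side is at most $\Psi_t-\Psi_{t+1}$, and $\Psi_d\le2^r(1-1/r)^d$. Finally, $\E[(Y-P)^2\one\{\tau_1>d\}]\le\Psi_d$. For the second claim, apply Theorem~\ref{thm:main} with $d=\lceil r^2+r\ln(1/\epsilon)\rceil$.
\end{proof}

\begin{example}
For the OR of bits $x_i\in\{0,1\}$, the functions $g_i=4x_i-2/n$ show that $\sep=O(\log n)$.

For the majority of an odd number of signs $x_i\in\{-1,1\}$, the functions $g_i=2x_i$ give $\sep\le2n$. Under the uniform law on $\{x:\sum_ix_i=\pm1\}$ we have $\E[F\mid x_i]=x_i/n$. So $\E[F\sum_ig_i]\le\frac1n\sum_i\E|g_i|$ for all $g$, and $\sep>n$. Majority therefore needs order $\Omega(n/\log n)$.

Finally, let two experts hold $x_1,x_2\in[m]$, with $F=1$ exactly when $x_1\ge x_2$. In an $r$-certificate, consecutive terms $e,e'$ of the sequence $-g_2(1),g_1(1),-g_2(2),\dots,g_1(m)$ satisfy $e'-e\ge1+(|e|+|e'|)/r$. At least $m$ of the terms lie on one side of zero, so $(1+1/r)^{m-2}\le2^r$ and $r^2\ge m-2$. This threshold function needs order $\tilde\Omega(\sqrt m)$, although each signal has only $\log_2m$ bits.
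\end{example}

\subsection{Informational substitutes}

For $B\subseteq[n]$, let $S_B=(S_i)_{i\in B}$ and $Y_B=\E[Y\mid S_B]$. Write $\res(B\mid C)=\E[(Y_B-\E[Y_B\mid S_C])^2]$. A structure satisfies \emph{projective substitutes} \cite{NR22} if for all $B,C\subseteq[n]$ and $i\in[n]$,
\[
\res(B\cup\{i\}\mid C\cup\{i\})\le\res(B\mid C).
\]
This condition implies weak substitutes, under which following a random expert has error at most $1-1/n$ \cite{NR22}. As in that paper, the next result allows real outcomes and continuous signals.

\begin{theorem}\label{thm:subs}
For every $n\ge2$, there is a structure satisfying projective substitutes on which every DAG-elicitable rule, even one that knows the structure, has error at least $1-4n/(n+1)^2$.
\end{theorem}

Thus the optimal error under projective substitutes is $1-\Theta(1/n)$ regardless of query, order and agent complexity. The construction starts from the common-signal instance of \cite{Ney24}, which one extra query solves \cite[Example 1]{FMNW25}. We hide the common signal from each individual by secret sharing, a device used for weak substitutes in \cite{NR22}. Every pair of experts can still recover it, and this is enough to preserve projective substitutes. The proof is in Appendix~\ref{app:which}.

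\section{Discussion}

\subsection{The need for side information in the benchmark}\label{sec:need}

Theorem~\ref{thm:main} fails if the competing rule need only work on $\D$ itself. Let the signals be uniform signs $x_1,\dots,x_n$, and let
\[
A^*=\frac12+\frac1{4n}\sum_ix_i+\frac14x_1x_2\,\phi(x_3,\dots,x_n)
\]
for an arbitrary sign function $\phi$. Expert $i$ forecasts $\frac12+\frac{x_i}{4n}$, so an order-$1$ rule that knows $\phi$ recovers $A^*$.

Consider a deterministic prior-free rule that reads $b$ bits. Each bit is one of four functions of a single $x_i$, so as $\phi$ varies the rule produces at most $4^b$ functions $A(x)$. If $\E[(A-A^*)^2]\le1/64$, then the sign of $x_1x_2(A-\frac12-\frac1{4n}\sum_ix_i)$ agrees with $\phi$ on at least $3/4$ of the inputs. By Hoeffding's inequality, a fixed $A$ achieves this for at most an $\exp(-2^{n-5})$ fraction of all $\phi$. So the rule needs $b=\Omega(2^n)$.

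\subsection{The cost of universality}

We do not know whether the quadratic loss in order is necessary. A rule of order $\tilde O(d)$ that reads polynomially many bits would be the natural next result. In the independent model, the specialized rules of \cite{FMNW25} reach order about $\sqrt n$, and our general bound does not recover this. The exponents in Theorem~\ref{thm:sep} are also unlikely to be the last word.

Our rule has agent complexity $n$, since later bets depend on everyone's earlier answers. It would be useful to have a universal rule for bounded agent complexity. Finally, the stakes in Theorem~\ref{thm:mech} shrink exponentially with the round. We leave open whether the same guarantee can hold in every equilibrium with stakes of comparable size.

\begin{thebibliography}{FMNW25}
\small
\bibitem[Aar05]{Aar05} S. Aaronson. The complexity of agreement. \emph{STOC}, 2005.
\bibitem[ABS18]{ABS18} I. Arieli, Y. Babichenko, and R. Smorodinsky. Robust forecast aggregation. \emph{PNAS}, 2018.
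\bibitem[AM92]{AM92} D. Abreu and H. Matsushima. Virtual implementation in iteratively undominated strategies: complete information. \emph{Econometrica}, 1992.
\bibitem[Aum76]{Aum76} R. Aumann. Agreeing to disagree. \emph{Annals of Statistics}, 1976.
\bibitem[BD24]{BD24} B. Brooks and S. Du. On the structure of informationally robust optimal mechanisms. \emph{Econometrica}, 2024.
\bibitem[BEHR26]{BEHR26} M. Bedaywi, S. Emmons, N. Haghtalab, and S. Russell. Computationally efficient collaborative communication via regularity-based coarsening. arXiv:2608.05327, 2026.
\bibitem[BHH+26]{BHH+26} M. Bateni, Z. Hadizadeh, M. Hajiaghayi, M. JafariRaviz, and S. Taherijam. Optimal rates for agentic networked information aggregation. arXiv:2609.05318, 2026.
\bibitem[BM16]{BM16} D. Bergemann and S. Morris. Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics}, 2016.
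\bibitem[CGG+25]{CGG+25} N. Collina, I. Globus-Harris, S. Goel, V. Gupta, A. Roth, and M. Shi. Collaborative prediction: tractable information aggregation via agreement. arXiv:2504.06075, 2025.
\bibitem[CMP21]{CMP21} Y.-C. Chen, M. Mueller-Frank, and M. Pai. The wisdom of the crowd and higher-order beliefs. arXiv:2102.02666, 2021.
\bibitem[FFPS05]{FFPS05} J. Feigenbaum, L. Fortnow, D. Pennock, and R. Sami. Computation in a distributed information market. \emph{Theoretical Computer Science}, 2005.
\bibitem[FMNW25]{FMNW25} R. Frongillo, M. Monroe, E. Neyman, and B. Waggoner. Robust forecast aggregation via additional queries. arXiv:2512.05271, 2025.
\bibitem[FNW23]{FNW23} R. Frongillo, E. Neyman, and B. Waggoner. Agreement implies accuracy for substitutable signals. \emph{EC}, 2023.
\bibitem[FS97]{FS97} Y. Freund and R. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. \emph{JCSS}, 1997.
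\bibitem[HKRR18]{HKRR18} \'U. H\'ebert-Johnson, M. Kim, O. Reingold, and G. Rothblum. Multicalibration: calibration for the (computationally-identifiable) masses. \emph{ICML}, 2018.
\bibitem[Imp95]{Imp95} R. Impagliazzo. Hard-core distributions for somewhat hard problems. \emph{FOCS}, 1995.
\bibitem[Kon24]{Kon24} Y. Kong. Peer expectation in robust forecast aggregation: the possibility/impossibility. arXiv:2402.06062, 2024.
\bibitem[KRR26]{KRR26} M. Kearns, A. Roth, and E. Ryu. Networked information aggregation via machine learning. \emph{SODA}, 2026.
\bibitem[KS23]{KS23} Y. Kong and G. Schoenebeck. False consensus, information theory, and prediction markets. \emph{ITCS}, 2023.
\bibitem[LN93]{LN93} M. Luby and N. Nisan. A parallel approximation algorithm for positive linear programming. \emph{STOC}, 1993.
\bibitem[MRS95]{MRS95} S. Morris, R. Rob, and H. S. Shin. $p$-Dominance and belief potential. \emph{Econometrica}, 1995.
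\bibitem[Ney24]{Ney24} E. Neyman. \emph{Algorithmic Bayesian Epistemology}. PhD thesis, arXiv:2403.07949, 2024.
\bibitem[NR22]{NR22} E. Neyman and T. Roughgarden. Are you smarter than a random expert? The robust aggregation of substitutable signals. \emph{EC}, 2022.
\bibitem[Ost12]{Ost12} M. Ostrovsky. Information aggregation in dynamic markets with strategic traders. \emph{Econometrica}, 2012.
\bibitem[PCK24]{PCK24} Y. Pan, Z. Chen, and Y. Kong. Robust decision aggregation with second-order information. \emph{WWW}, 2024.
\bibitem[Rub89]{Rub89} A. Rubinstein. The electronic mail game: strategic behavior under ``almost common knowledge''. \emph{American Economic Review}, 1989.
\bibitem[You01]{You01} N. Young. Sequential and parallel algorithms for mixed packing and covering. \emph{FOCS}, 2001.
\end{thebibliography}

\appendix

\section{Omitted proofs}

\subsection{Proofs from \S~\ref{sec:optimal}}\label{app:optimal}

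\begin{proof}[Proof of Theorem~\ref{thm:mech}]
\emph{The mechanism.} Expert $i$ submits a bit $\alpha_{i,z}^{(m)}$ for each round $m\in[N]$ and each $z\in\cZ$. The bets $\psi^{(m)}$, the states $Z^{(m)}$ and the output are computed from the bits as in the universal rule. Expert $i$ is paid
\[
\sum_{m=1}^N\beta^m\sum_{z\in\cZ}\alpha_{i,z}^{(m)}\big(\psi^{(m)}\one\{Z^{(m)}=z\}+\theta\big),\qquad\text{where }\ \beta=\frac\theta{4H},\quad H=e^\Lambda+\theta|\cZ| .
\]
The inequalities \eqref{eq:nested} hold for arbitrary bits, so $|\psi^{(m)}|\le e^\Lambda$ and each inner sum is at most $H$ in absolute value. Flipping one bit of round $m$ does not affect earlier rounds or the other terms of round $m$. It changes the total payment from later rounds by at most $2H\beta^{m+1}/(1-\beta)\le\theta\beta^m$.

Fix an equilibrium on $\D'\succeq\D$. Append to each expert's signal her realized action. This gives an expansion $\D''$ in which every bit is a function of its owner's signal, and every realized action is a best response given that signal. Consider a bit of round $m$, with $Q_{i,z}$ computed in $\D''$. If the bit is $0$, flipping it gains at least $\beta^m(Q_{i,z}+\theta-\theta)$, so $Q_{i,z}\le0$. If it is $1$, flipping it gains at least $\beta^m(-Q_{i,z}-2\theta)$, so $Q_{i,z}\ge-2\theta$. Thus \eqref{eq:valid} holds. By Proposition~\ref{prop:key} and \eqref{eq:mono}, the loss is at most $V_d(\D'')+\epsilon\le V_d(\D)+\epsilon$.

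\medskip\noindent\emph{A lower bound for all mechanisms.} Let $P$ be an agreement, let $\D'$ be the expansion $S_i'=(S_i,P)$, and let $M$ be any finite mechanism. For each value $p$ of $P$, fix a mixed Nash equilibrium of the complete-information game whose payoffs are the expected payments when $Y$ is Bernoulli with mean $p$. Let the experts play this equilibrium when $P=p$. Each expert assigns probability $p$ to $Y=1$, and given $P$ the others' actions are independent of $Y$ and of her signal. So this is a Bayes--Nash equilibrium. Its output is independent of $Y$ given $P$, so its loss is at least $L_\D(P)$. Hence $\sup_{\D'}\inf_M\Leq_{\D'}(M)\ge V_\infty(\D)$.

\medskip\noindent\emph{Convergence.} The sequence $V_d$ is nonincreasing. Taking all $\tau_i=d+1$ shows that $V_d\ge V_\infty$. For the reverse inequality in the limit, choose for each $d$ a layered agreement whose objective is at least $V_d-1/d$. Let $\nu_d$ be the average over $t\in[d]$ of the law of $(Y,S,P)$ restricted to $\{\tau_1\ge t\}$. Its $(Y,S)$-marginal is dominated by $\D$, and $\int(y-p)^2\,d\nu_d\ge V_d-1/d$. By Lemma~\ref{lem:average}, $|\int(y-p)g(s_i,p)\,d\nu_d|\le\sup|g|/d$ for every $i$ and $g$.

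These measures live on a compact space, so a subsequence converges weakly to some $\nu$. Complete $\nu$ to a probability measure with marginal $\D$ by setting $P=Y$ on the missing mass. Then $\E[(Y-P)g(S_i,P)]=0$ for all continuous $g$. So $\E[Y\mid S_i,P]=P$ for all $i$, and $L_\D(P)\ge\lim_dV_d$.

It remains to make the support of $P$ finite. Let $\D_p$ be the law of $(Y,S)$ given $P=p$. For almost every $p$, all experts forecast $p$ under $\D_p$. The finite-dimensional vector $(\D,L_\D(P))$ is an average of the vectors $(\D_p,p(1-p))$. By Carath\'eodory's theorem it is a convex combination of finitely many of them, and this gives an agreement with the same loss. So $\lim_dV_d=V_\infty$.

The three parts give
\[
V_\infty\le\sup_{\D'}\inf_M\Leq_{\D'}(M)\le\inf_M\sup_{\D'}\Leq_{\D'}(M)\le\lim_dV_d=V_\infty .
\]
Finally, $\OPT_d$ is nonincreasing, $V_d\le\OPT_d$, and $\OPT_N\le V_d+\epsilon$. So $\OPT_d$ has the same limit.
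\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decision}]
Let $b(p)$ be a best response to $p$, and let $q=|Y-P|$. For any decision $b'$, optimality of $b(P)$ gives $(1-q)\big(\ell(b(P),Y)-\ell(b',Y)\big)\le q$. The difference of losses is also at most $1$, so it is at most $2q$.

Fix an epoch and its layered agreement from Proposition~\ref{prop:key}. Consider any order-$d$ rule on the expansion of Lemma~\ref{lem:lower}. On $\{\tau_1>d\}$ its decision depends only on $P$ and its own randomness, so in expectation it does no better there than $b(P)$. On the complement it does better by at most $2|Y-P|$. Hence
\[
\E[\ell(b(P),Y)]\le\OPT_d(\D)+2\,\E[\,|Y-P|\,\one\{\tau_1\le d\}].
\]
Average over the epochs.
\end{proof}

\subsection{Proofs from \S~\ref{sec:which}}\label{app:which}

\begin{proof}[Proof of Theorem~\ref{thm:sep}(b)]
A \emph{cell} of expert $i$ is a set $\{x\in X:x_i=s\}$. Write each value of $g_i$ as a difference of two nonnegative variables, and replace its absolute value by their sum. The existence of an $r$-certificate is then equivalent to the feasibility of a linear system. Since the system is infeasible, Farkas' lemma gives nonnegative measures $\mu,\nu$ on $X$, which we normalize so that $\mu(X)=1$, such that $\nu(X)<2^{-r}$ and
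\begin{equation}\label{eq:farkas}
\Big|\sum_{x\in C}\mu(x)F(x)\Big|\le\frac{\mu(C)}r+\nu(C)\qquad\text{for every cell }C .
\end{equation}
Let $\D_0$ be the structure with $x\sim\mu$, $S_i=x_i$ and $\xi=F(x)$. We build a layered agreement with $P=1/2$.

Let $\Omega_0=\emptyset$. For $s\ge1$, call a cell $C$ \emph{dead at time $s$} if
\[
\nu(C)>\mu(C)/r\qquad\text{or}\qquad\mu(C\cap\Omega_{s-1})>\mu(C)/r,
\]
and let $\Omega_s$ be the union of the cells dead at time $s$. By induction, $\Omega_{s-1}\subseteq\Omega_s$. The cells of one expert are disjoint, so $\mu(\Omega_s)\le nr(2^{-r}+\mu(\Omega_{s-1}))$. Hence $\mu(\Omega_s)\le(2nr)^s2^{-r}$.

Let $C$ be a cell of expert $i$ that has positive mass and is not dead at time $s$. Put $C'=C\setminus\Omega_{s-1}$. Then $\mu(C')\ge(1-1/r)\mu(C)$, and by \eqref{eq:farkas},
\[
\Big|\sum_{x\in C'}\mu(x)F(x)\Big|\le\frac{3\mu(C)}r\le\frac{3\mu(C')}{r-1}.
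\]
So the two values of $F$ can be given equal mass in $C'$ by scaling the heavier one by a factor in $[\rho,1]$, where $\rho=1-6/(r-1)$. Our hypothesis gives $\rho\ge1/2$.

On $C'$, let $c_{i,s}$ be $\rho^{s-1}$ times this factor at points with the heavier value, and $\rho^{s-1}$ at the other points. Let $c_{i,s}=0$ on $C\setminus C'$ and on dead cells. Then $\E[\xi c_{i,s}\mid S_i]=0$, and on the support of $\mu$,
\[
\rho^s\,\one_{X\setminus\Omega_s}\le c_{i,s}\le\rho^{s-1}\,\one_{X\setminus\Omega_{s-1}} .
\]
Thus Lemma~\ref{lem:weights} applies, and the objective of the resulting layered agreement is at least $\frac14\rho^{d+1}(1-\mu(\Omega_{d+1}))$. Our hypothesis gives $\rho^{d+1}\ge1-6(d+1)/(r-1)\ge1/2$ and $\mu(\Omega_{d+1})\le2^{(r-1)/12-r}\le1/2$. So the objective is at least $1/16$. The expansion of $\D_0$ given by Lemma~\ref{lem:lower} lies in $\C(F)$ and has the stated property.
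\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subs}]
Let $X_0,\dots,X_n$ be independent standard Gaussians, and let $Y=\sum_{j=0}^nX_j$. Let $\varphi$ be the Gaussian distribution function. Expert $i$ sees $W_i=X_0+X_i$. In addition, for each pair $i<j$ draw an independent uniform $U_{ij}\in[0,1)$. Expert $i$ sees the share $U_{ij}$, and expert $j$ sees the share $U_{ij}+\varphi(X_0)\bmod1$.

The shares held by any one expert are jointly independent of $(X_0,\dots,X_n)$. Any set $C$ of at least two experts can recover $X_0$, and hence $X_j$ for every $j\in C$. For every $C$, the signal $S_C$ is a function of $X_0$, $(X_j)_{j\in C}$ and the $U_{ij}$. It follows that
\[
Y_B=X_0+\sum_{j\in B}X_j\qquad\text{for every nonempty }B,
\]
and that $\res(B\mid C)\ge|B\setminus C|$ for all $B$ and $C$.

Next, the variable $Y_{B\cup\{i\}}-\sum_{j\in B\setminus(C\cup\{i\})}X_j$ is determined by $S_{C\cup\{i\}}$. If $C\cup\{i\}=\{i\}$ it equals $W_i$, and otherwise the coalition knows each of its terms. Therefore
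\[
\res(B\cup\{i\}\mid C\cup\{i\})\le|B\setminus(C\cup\{i\})|\le\res(B\mid C),
\]
and projective substitutes holds.

Expert $i$'s conditional law of $(Y,W_1,\dots,W_n)$ depends on her signal only through $W_i$. By induction on the order, every DAG-elicitable query to expert $i$ is almost surely a function of $W_i$. So no rule does better than
\[
\E[Y\mid W_1,\dots,W_n]=\frac2{n+1}\sum_{i=1}^nW_i,
\]
whose variance is $4n/(n+1)$. Since $A^*=Y$ has variance $n+1$, the error is at least $1-4n/(n+1)^2$.
\end{proof}

\end{document}
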